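\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Fusion graphs and the sign problem of loop models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fusion graph of a boundary operator and one of its eigenvalues $n$ define a height model whose domain walls are $O(n)$ loops. Its Boltzmann weights are positive only for the largest eigenvalue. We ask when the same torus and boundary amplitudes can be obtained from nonnegative transfer matrices, with arbitrary hidden variables allowed. If the graph has a cycle, we construct such matrices for every $n\ge0$, with no increase in size. If it is a tree, we prove that $n$ must be the largest eigenvalue of a subgraph. For ADE and tadpole graphs only the unitary value $n=2\cos(\pi/h)$ survives. Neither locality nor reflection positivity is assumed. We apply the criterion to minimal models and to $SU(2)$ WZW models.
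\end{abstract}

\section{Introduction}

Many two-dimensional critical systems can be described both by spins and by the loops that separate different spin values. The loops connect the system to the Coulomb gas and to SLE, while the spins supply a transfer matrix and boundary states. The loop measure is positive for every positive loop weight. The spin description is a statistical model in the usual sense only when its transfer matrix is also nonnegative.

Building on the ADE models \cite{Pasquier,WNS,CardyADE}, Rajabpour \cite{Rajabpour} associated a height model with each boundary operator of a rational conformal field theory (CFT), taking its fusion matrix as the adjacency matrix. The loop weight is the largest eigenvalue $d$, so critical loops are expected only for $d\le2$. He also proposed to use the other eigenvalues, particularly when $d>2$, and noted that the weights then become complex. This leaves open whether the complex weights belong to the model or only to the choice of variables.

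The known results on this question concern special kinds of representation. Etingof and Ostrik \cite{EO} classified the Temperley--Lieb height representations with complex weights. The unitary ones are restricted by Jones' theorem \cite{Jones83} and were classified in \cite{DCY}; see \cite{PS} for the associated spin models. Ikhlef and Morin-Duchesne \cite{IMD} recently decomposed the state spaces of the unitary and non-unitary ADE models into irreducible modules. A nonnegative matrix need not be symmetrizable, however, so failure of unitarity does not decide the question. Indeed, the Temperley--Lieb generators act on link states by nonnegative matrices for every $n\ge0$. Intrinsic sign problems have been established for gapped topological phases \cite{Hastings,SGR}, by arguments about local Hermitian Hamiltonians that do not apply here.

We show that the answer is governed by the topology of the fusion graph. A single cycle allows all signs to be removed, for every $n\ge0$. This gives nonnegative models with critical loop weights for many operators with $d>2$. For a tree the signs of the Galois conjugate models cannot be removed, even by a nonlocal change of variables or by adding states. This applies to all non-unitary ADE models. The obstruction is a conflict between the torus partition function and the conformal boundary conditions.

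Section 2 defines the amplitudes and what it means to represent them without signs. Section 3 states and proves the main theorem. Section 4 goes through the examples of \cite{Rajabpour}, and Section 5 lists what remains open. One algebraic step is given in the appendix.

\section{Fusion graphs and boundary amplitudes}

Let $N\ne0$ be a symmetric matrix of nonnegative integers whose graph $G$ is connected and has $g$ vertices. The main example is a connected component of the fusion graph of a self-conjugate boundary operator, whose vertices label Cardy states \cite{Cardy89,BPPZ}. Let $d$ be the largest eigenvalue of $N$. An edge from a vertex to itself is called a \emph{tadpole}.

We call $G$ a \emph{tree} if all entries of $N$ are $0$ or $1$ and deleting the tadpoles leaves a tree. Otherwise we say that $G$ \emph{has a cycle}; then it contains an ordinary cycle or $N$ has an entry at least $2$. The graphs with $d<2$ are the ADE diagrams and the tadpole graphs $T_r$. They are trees, and $d=2\cos(\pi/h)$ for an integer $h$ \cite{GHJ}.

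The height model has heights in $G$ on the faces of the honeycomb lattice and disjoint loops on its edges. Heights are constant between loops, and a loop separating $a$ from $b$ carries one of the $N_{ab}$ edges of $G$. Choose numbers $\theta_{ab}$ for adjacent $a,b$, with $\theta_{aa}=1$ on tadpoles, such that
\begin{equation}\label{fair}
\theta_{ab}\theta_{ba}=1,\qquad \sum_b N_{ab}\theta_{ab}=n .
\end{equation}
Follow a loop with $a$ on the right and $b$ on the left. Each left turn has weight $x\theta_{ab}^{1/6}$ and each right turn has weight $x\theta_{ab}^{-1/6}$, where $x>0$ and $\theta_{ba}^{1/6}=\theta_{ab}^{-1/6}$. The models of \cite{Rajabpour} have $\theta_{ab}=\psi_b/\psi_a$, where $N\psi=n\psi$ and $\psi$ has no zero entry. These weights are positive only when $n=d$.

A contractible loop with $b$ inside and $a$ outside collects the factor $\theta_{ab}$. On a flat cylinder or torus a non-contractible loop has no net turning and collects no such factor. Suppose a configuration $\omega$ has $\ell$ contractible and $k$ non-contractible loops. Summing over heights from the innermost loops outwards gives
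\begin{equation}\label{amplitudes}
Z_{\rm torus}(\omega)=n^{\ell}\,\Tr N^{k},\qquad
Z_{ab}(\omega)=n^{\ell}\,(N^{k})_{ab}.
\end{equation}
The second formula is for a cylinder with heights $a$ and $b$ at its ends. We have dropped the factor $x^{|\omega|}$, which is positive and can be restored row by row. We take \eqref{amplitudes} as the definition of the model $(N,n)$ for any $n\ge0$, whether or not $n$ is an eigenvalue.

Cut a cylinder of circumference $L$ into congruent rows. The part $r$ of a loop configuration that lies in one row meets each bounding circle in a set of points, called a \emph{pattern}. We call $(N,n)$ \textbf{sign-free} if for every $L$ there are a finite set of states for each pattern, a nonnegative matrix $T(r)$ for each $r$, and nonnegative vectors $\langle a|$, $|a\rangle$ for $a\in G$, such that
\begin{equation}\label{signfree}
\Tr T(r_1)\cdots T(r_m)=Z_{\rm torus}(\omega),\qquad
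\langle a|T(r_1)\cdots T(r_m)|b\rangle=Z_{ab}(\omega)
\end{equation}
whenever $r_1,\dots,r_m$ form a configuration $\omega$ on the torus or on the cylinder, respectively. The first index of $T(r)$ runs over the states of its lower pattern and the second over those of its upper pattern. The boundary vectors are indexed by the states of the empty pattern.

There is no restriction on the meaning or the number of the states. In particular, take any finite-range spin model with finitely many spin values and nonnegative weights, whose spins locally determine loops with the amplitudes \eqref{amplitudes}. It gives such a representation, the states being the spins in a band of rows.

We say that a representation is of \emph{domain-wall type} if it also has the following properties. Each state assigns a height to each interval between the points of its pattern. An entry of $T(r)$ vanishes unless the heights of its two states extend to a function that is constant on each region of $r$. Finally, $\langle a|$ and $|a\rangle$ are supported on states of height $a$. A positive solution of \eqref{fair} gives a representation of this type.

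\section{Nonnegative loop models for boundary operators}

\begin{theorem}
Let $N$ be as above and let $n\ge0$.
\begin{enumerate}
\item[(a)] If $G$ has a cycle, then $(N,n)$ is sign-free. The states for a pattern of $t$ points can be taken to be the closed walks of length $t$ on $G$, as in the height model.
\item[(b)] If $G$ is a tree and $(N,n)$ is sign-free, then $n$ is the largest eigenvalue of a connected subgraph of $G$. If $d<2$, then $(N,n)$ is sign-free if and only if $n=d$.
\item[(c)] Suppose that $N$ has entries $0$ and $1$. A nonnegative representation of domain-wall type exists if and only if $n=d$, or $n>d$ and $G$ has a cycle.
\end{enumerate}
\end{theorem}

The largest eigenvalue of a graph is at least as large as the modulus of each of its algebraic conjugates. Parts (a) and (b) therefore give an exact criterion.

\begin{corollary}
Let $n\ge0$ be an eigenvalue of $N$ that has an algebraic conjugate of larger modulus, for example a conjugate of $\pm d$ other than $d$. Then $(N,n)$ is sign-free if and only if $G$ has a cycle.
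\end{corollary}

\medskip\noindent\textbf{Graphs with a cycle}:
We prove (a) using annular link states \cite{GL} with labelled through strands. For a single vertex with $N=(2)$, the bracket rule below is the one that indexes the dual canonical basis \cite{FK}. Related decompositions appear in \cite{RS} for one vertex and in \cite{JonesAnn} for the unitary modules of a graph. Here we need one in which rotations act by permutations.

Give $G$ exactly $N_{ab}$ directed edges from $a$ to $b$, with an involution $e\mapsto\bar e$ that reverses them. If $N_{aa}\ge2$, let the involution exchange two of the edges at $a$. Since $G$ has a cycle, we can choose an edge $f(a)$ leaving each vertex $a$ so that
\begin{equation}\label{nooverlap}
\overline{f(a)}\ne f(b)\qquad\text{for all }a,b\in G .
\end{equation}
To do this, orient one cycle, and let every other vertex point along a shortest path towards it. A double edge counts as a cycle of length two, and an exchanged pair of tadpoles as a cycle of length one. Call a closed walk \emph{reduced} if no $f(a)$ in it is followed, cyclically, by $\overline{f(a)}$.

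A \emph{link state} on $t$ points of a circle is a non-crossing system of curves in the half-infinite cylinder below the circle. Some points are paired by arcs, and the other $j$ are joined to infinity by through strands. We identify isotopic states and ignore the winding of the through strands. A \emph{labelled} link state carries the following extra data. If $j\ge1$, each through strand carries a directed edge of $G$, and in cyclic order these edges form a reduced closed walk. If $j=0$, the region at infinity carries a vertex of $G$.

\begin{lemma}\label{bijection}
Labelled link states on $t$ points are in bijection with closed walks of length $t$ on $G$. The bijection commutes with cyclic rotations.
\end{lemma}

\begin{proof}
Write the edges of a closed walk at the $t$ points. Whenever $f(a)$ is followed by $\overline{f(a)}$, join these two points by an arc and remove them from the walk. Repeat until the walk is reduced. By \eqref{nooverlap} two removable pairs never overlap, so the order of removals does not matter. The remaining edges label the through strands. If none remain, we are left with a walk of length zero, which is a vertex, and it labels the region at infinity.

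Conversely, the labels assign a vertex to every region that reaches infinity. Treat the arcs from the outermost inwards. If the region outside an arc has vertex $a$, write $f(a)$ at its opening end and $\overline{f(a)}$ at its closing end, and assign the endpoint of $f(a)$ to the region inside. This produces the unique closed walk that reduces to the given state. Neither rule uses an origin on the circle.
\end{proof}

Let $\delta$ be any non-crossing diagram on a finite cylinder. Define $T(\delta)$ by placing $\delta$ on top of a labelled link state and applying these rules:
\begin{itemize}
\item If two through strands become joined, the result is zero. Otherwise each through strand keeps its label.
\item Each contractible loop is erased and gives a factor $n$.
\item If $j=0$ and $k$ non-contractible loops are formed, they are erased, and the label at infinity changes from $a$ to $b$ with weight $(N^k)_{ab}$.
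\end{itemize}
All entries are nonnegative. The rules depend only on the isotopy class of $\delta$ and preserve the cyclic order of the through strands. They give the same result whether two diagrams are attached together or one after the other, so $T(\delta_1\delta_2)=T(\delta_1)T(\delta_2)$. The states of the empty pattern are the vertices of $G$. With $\langle a|$ and $|b\rangle$ the coordinate vectors, the second equation in \eqref{signfree} follows directly from the rules.

For the first equation, let $\delta$ have $t$ points at each end. We use induction on $t$. If only $t'<t$ strands cross $\delta$, write $\delta=\delta_1\delta_2$ with $t'$ points on the middle circle. The diagram $\delta_2\delta_1$ has the same trace and the same closure on the torus, so the induction hypothesis applies.

Otherwise, erase the contractible loops, which multiply both sides by the same factor. If $t=0$, then $k$ non-contractible loops remain and $T(\delta)=N^k$. If $t\ge1$, then $\delta$ is a rotation by some number $s$ of steps. Its closure has $k=\gcd(t,s)$ loops, all non-contractible. The matrix $T(\delta)$ permutes the labelled link states, and by Lemma \ref{bijection} its trace counts the closed walks of length $t$ fixed by this rotation. These are the repetitions of closed walks of length $k$, and there are $\Tr N^k$ of them. This proves (a).

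\medskip\noindent\textbf{A consequence of positivity}:
For (b) and (c) we test an arbitrary representation on two strands that spiral around the cylinder. The torus amplitudes bound the number of states that survive a long spiral. The boundary amplitudes must factor through these states.

\begin{lemma}\label{spiral}
If $(N,n)$ is sign-free, there are a finite set $\Sigma$, an involution $\sigma\mapsto\sigma'$ of $\Sigma$, and column vectors $u_\sigma,v_\sigma\in[0,\infty)^G$ such that
\begin{equation}\label{factor}
\sum_{\sigma\in\Sigma}u_\sigma v_\sigma^{T}=nI,\qquad
\sum_{\sigma\in\Sigma}u_\sigma v_{\sigma'}^{T}=N .
\end{equation}
Moreover $|\Sigma|\le\Tr N^2$, and the involution has at most $\frac12(\Tr N^2-\Tr N)$ orbits of size two.
\end{lemma}

\begin{proof}
Take $L$ large and fix a pattern of two points. Choose three stacks of rows. The stack $U$ creates the two strands by an arc. The stack $D$ closes them, in such a way that $UD$ is one contractible loop. The stack $R$ is a half turn, which moves each strand to the position of the other in the same direction around the cylinder.

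Write $T(U)$, $T(R)$, $T(D)$ for the corresponding products of row matrices, and put
\[
Q=T(R),\qquad \alpha_a=\langle a|T(U),\qquad \beta_b=T(D)|b\rangle .
\]
The closure of $R^m$ on the torus has two loops for even $m$ and one for odd $m$. The configuration $UR^mD$ is a single loop, which is contractible exactly when $m$ is even. Hence, for $m\ge1$,
\begin{equation}\label{data}
\begin{aligned}
\Tr Q^m&=\Tr N^2, & \alpha_aQ^m\beta_b&=n\delta_{ab} && (m\text{ even}),\\
\Tr Q^m&=\Tr N, & \alpha_aQ^m\beta_b&=N_{ab} && (m\text{ odd}).
\end{aligned}
\end{equation}
The traces show that the nonzero eigenvalues of $Q$ are $\pm1$, with algebraic multiplicities $\frac12(\Tr N^2\pm\Tr N)$.

In the directed graph of $Q$, keep only the states that lie on a path from the support of some $\alpha_a$ to the support of some $\beta_b$. This does not change $\alpha_aQ^m\beta_b$. The retained states form a union of irreducible classes, so no eigenvalue gains multiplicity. From now on $Q$ denotes the restricted matrix.

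For retained states $i,j$ there are $a,b,m_1,m_2$ with $(\alpha_aQ^{m_1})_i>0$ and $(Q^{m_2}\beta_b)_j>0$. By nonnegativity,
\[
(\alpha_aQ^{m_1})_i\,(Q^m)_{ij}\,(Q^{m_2}\beta_b)_j\le\alpha_aQ^{m_1+m+m_2}\beta_b .
\]
Thus the powers of $Q$ are bounded, and $Q$ has no nontrivial Jordan block at $\pm1$. The limit $P=\lim_{m\to\infty}Q^{2m}$ therefore exists. It is a nonnegative idempotent that commutes with $Q$, and $Q^2P=P$.

By Flor's structure theorem \cite{Flor}, every nonnegative idempotent matrix can be written as $P=XY$ with $X,Y$ nonnegative and $YX=I$. Let $\Sigma$ index the columns of $X$, so that $|\Sigma|=\operatorname{rank}P\le\Tr N^2$.

The matrix $\Omega=YQX$ is nonnegative and satisfies $\Omega^2=I$. A nonnegative matrix with a nonnegative inverse has exactly one nonzero entry in each row and column. After a positive rescaling of the columns of $X$, and the inverse rescaling of the rows of $Y$, $\Omega$ is therefore the permutation matrix of an involution. The number of its orbits of size two is the multiplicity of its eigenvalue $-1$. Since $\Omega$ represents $Q$ on the range of $P$, this number obeys the stated bound.

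Finally set $u_\sigma(a)=(\alpha_aX)_\sigma$ and $v_\sigma(b)=(Y\beta_b)_\sigma$. Since $P=XY$ and $PQ=X\Omega Y$, letting $m\to\infty$ in \eqref{data} gives \eqref{factor}.
\end{proof}

\medskip\noindent\textbf{Trees}:
For a tree $\Tr N^2=2(g-1)+\Tr N$. Lemma \ref{spiral} therefore gives at most $g-1$ pairs $\{\sigma,\sigma'\}$ with $\sigma\ne\sigma'$. We examine the supports of their terms in \eqref{factor}, as in covering bounds for the nonnegative rank \cite{Yannakakis}. All terms are nonnegative, so nothing cancels.

Call $\sigma$ \emph{active} if $u_\sigma$ and $v_\sigma$ are both nonzero. The first identity then forces them to be supported on the same single vertex, and we say that $\sigma$ is active at that vertex.

Each nonzero term of the second identity has support $A\times B$, where every vertex of $A$ is adjacent to every vertex of $B$. If $|A|,|B|\ge2$, choose two vertices from each set. Disjoint choices would give a cycle of length four, and choices with one common vertex would give a triangle. Hence $A=B=\{a,b\}$, where $a$ and $b$ are adjacent and both have tadpoles. In every other case the term lies in a single row or column.

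It follows that each pair is of one of three kinds.
\begin{enumerate}
\item Its members are active at different vertices $a$ and $b$. It contributes only to the entries $(a,b)$ and $(b,a)$ of $N$.
\item Neither member is active, and the pair contributes to $N$ a positive block of rank one on $\{a,b\}\times\{a,b\}$, with $a\ne b$. It contributes nothing to $nI$.
\item All its contributions to both identities lie in the row and the column of one vertex $c$.
\end{enumerate}
To check that the list is complete, note that a pair is of the third kind if it has just one active member, or two that are active at the same vertex. If neither member is active, at most one of $u_\sigma v_{\sigma'}^T$ and $u_{\sigma'}v_\sigma^T$ is nonzero, and the previous paragraph applies.

Form a multigraph on the vertices of $G$. Draw an edge $ab$ for each pair of the first or second kind, and a tadpole at $c$ for each pair of the third kind. This multigraph has $g$ vertices and at most $g-1$ edges. Some connected component $K$ therefore has fewer edges than vertices. Then $K$ has no cycles, multiple edges or tadpoles. Consequently the entries of \eqref{factor} with both indices in $K$ receive contributions only from the fixed points of the involution and from one pair for each edge of $K$.

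Take an edge $ab$ of $K$ of the first kind, with $\sigma$ active at $a$. Its contributions to $nI$ are $\theta_{ab}=u_\sigma(a)v_\sigma(a)$ at $a$ and $\theta_{ba}=u_{\sigma'}(b)v_{\sigma'}(b)$ at $b$. This pair alone produces $N_{ab}$ and $N_{ba}$, so
\begin{equation}\label{product}
\theta_{ab}\theta_{ba}
=\big[u_\sigma(a)v_{\sigma'}(b)\big]\big[u_{\sigma'}(b)v_\sigma(a)\big]
=N_{ab}N_{ba}=1 .
\end{equation}
For an edge of the second kind, the block has rank one, off-diagonal entries equal to $1$, and diagonal entries at most $1$. All four entries are therefore $1$.

The fixed points contribute the same diagonal matrix to both identities. Let $s_a\ge0$ be its entry at $a\in K$. By the second identity, $s_a$ equals $N_{aa}$ minus the number of edges of the second kind at $a$. Thus $s_a\in\{0,1\}$ and $s_a\le N_{aa}$. The first identity now reads
\begin{equation}\label{rowsum}
n=s_a+\sum_b\theta_{ab},\qquad a\in K,
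\end{equation}
where the sum is over edges of the first kind.

Delete the edges of the second kind from $K$, take one connected component, and put a tadpole wherever $s_a=1$. The result is a connected subgraph $H$ of $G$. Because $H$ is a tree, \eqref{product} lets us write $\theta_{ab}=S_b/S_a$ with $S>0$ on $H$. By \eqref{rowsum}, $S$ is a positive eigenvector of $H$ with eigenvalue $n$. The Perron--Frobenius theorem then shows that $n$ is the largest eigenvalue of $H$.

This proves the first assertion of (b). If $d=2\cos(\pi/h)<2$, it leaves only the values $n=2\cos(\pi/h')$ with integers $2\le h'\le h$. The appendix excludes $h'<h$. The value $n=d$ is realized by the height model, which completes (b).

\medskip\noindent\textbf{Domain walls}:
To prove (c), apply Lemma \ref{spiral} to a representation of domain-wall type. A two-strand state has a label $(a,b)$, where $a$ is the height outside the arcs $U$ and $D$, and $b$ is the height inside. The matrix $Q$ exchanges the two heights, so $P$ is block diagonal in the labels. We choose $X$ and $Y$ block by block.

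Each $\sigma\in\Sigma$ then has a label $(a,b)$. Its vectors $u_\sigma,v_\sigma$ are supported at $a$, and $\sigma'$ has label $(b,a)$. By the second identity in \eqref{factor}, every ordered adjacent pair occurs as a label. There are $\Tr N^2$ such pairs and $|\Sigma|\le\Tr N^2$, so each occurs exactly once and no other label occurs.

Put $\theta_{ab}=u_\sigma(a)v_\sigma(a)$ for the $\sigma$ with label $(a,b)$. The calculation \eqref{product} and the first identity show that $\theta$ is a positive solution of \eqref{fair}. If $S$ is the positive unit eigenvector of $N$, then
\begin{equation}
n=\frac12\sum_{a,b}N_{ab}\big(\theta_{ab}S_a^2+\theta_{ba}S_b^2\big)
\ge\sum_{a,b}N_{ab}S_aS_b=d .
\end{equation}
On a tree $\theta_{ab}$ is a ratio of entries of a positive vector, as above, and so $n=d$.

The converse is the familiar construction of weighted graphs satisfying \eqref{fair}; compare \cite{DCY}. For $n=d$ use the positive eigenvector. If $G$ has a cycle, give one of its edges weight $\lambda$ in one direction and $1/\lambda$ in the other, and call the resulting matrix $N(\lambda)$. Its largest eigenvalue is continuous in $\lambda$, equals $d$ at $\lambda=1$, and tends to infinity with $\lambda$. Choose $\lambda$ so that it equals $n$, and let $S$ be the positive eigenvector. Then $\theta_{ab}=N(\lambda)_{ab}S_b/S_a$ solves \eqref{fair}. This finishes the proof of the theorem.

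\section{Some examples}

We use the operator names and fusion graphs of \cite{Rajabpour}. For $0<n\le2$ the loops are predicted to be critical for $x\ge x_c=(2+\sqrt{2-n})^{-1/2}$ \cite{Nienhuis}. For $1\le n\le2$, the planar model at $x_c$ is known to have loops at all scales \cite{DGPS}. The identifications with particular CFTs below are the standard predictions, and the proofs do not use them. We write $\varphi=2\cos(\pi/5)$.

\medskip\noindent\textbf{Ising model}:
The graph of $\sigma$ is $A_3$, with $d=\sqrt2$. By (b) this is its only sign-free loop weight. In particular the eigenvalue $0$ is excluded.

\medskip\noindent\textbf{Tri-critical Ising model}:
The graph of $\epsilon$ has components $A_4$ and $T_2$. The eigenvalue $n=1/\varphi$ of $A_4$ corresponds to $c=11/35$ in the dilute phase and to $c=-3/5$ in the dense phase. All its amplitudes \eqref{amplitudes} are nonnegative, but by (b) it is not sign-free.

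The graph of $\sigma$ is $T_2\otimes A_3$, with $d=\sqrt2\,\varphi>2$. It has a cycle of length four, and a choice satisfying \eqref{nooverlap} is
\[
\sigma\to\epsilon\to\sigma'\to\epsilon'\to\sigma,\qquad
\mathbf 1\to\sigma,\qquad \epsilon''\to\sigma .
\]
The eigenvalue $n=\sqrt2/\varphi\approx0.874$ is therefore sign-free. This operator thus has a nonnegative model with a single flavor of loops and a weight in the critical range. By (c), no nonnegative model for this eigenvalue is of domain-wall type.

\medskip\noindent\textbf{Three-state Potts model}:
Each component of the graph of $\phi_{1,2}$ is $D_4$, which allows only $n=\sqrt3$. The graph of $\phi_{2,2}$ is $T_2\otimes D_4$, with eight vertices, nine edges and $d=\sqrt3\,\varphi>2$. Its eigenvalue $n=\sqrt3/\varphi\approx1.070$ is sign-free and lies in the range covered by \cite{DGPS}.

\medskip\noindent\textbf{Tri-critical three-state Potts model}:
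The graph of $\phi_{3,1}$ has a component $T_3^2$, a path on three vertices with tadpoles at two adjacent ones. Its eigenvalues are $1+2\cos(2\pi m/7)$ for $m=1,2,3$, or approximately $2.247$, $0.555$ and $-0.802$. They are algebraic conjugates and the graph is a tree, so $n\approx0.555$ is not sign-free.

The graph $T_3^2\otimes D_4$ of $\phi_{3,2}$ is not treated by the two-flavor construction of \cite{Rajabpour}. It has a cycle, so its eigenvalues $n\approx0.961$ and $n\approx1.389$ are both sign-free.

\medskip\noindent\textbf{Minimal models}:
Let $G$ be an ADE diagram with Coxeter number $h$, and let $m<h/2$ be an exponent coprime to $h$. The loop weight and the two predicted central charges are
\begin{equation}
n=2\cos\frac{\pi m}{h},\qquad c=1-\frac{6m^2}{h(h\pm m)} .
\end{equation}
By (b), the lattice model is sign-free exactly when $m=1$, which is the unitary series.

The product graphs behave differently. Let $G$ have $s\ge3$ vertices and let $r\ge2$. The graph $T_r\otimes G$ is connected, with $rs$ vertices and $(2r-1)(s-1)\ge rs$ edges. It has a cycle, so it is sign-free for every $n\ge0$.

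\medskip\noindent\textbf{$SU(2)_k$ models}:
Label the vertices by twice the spin and put $h=k+2$. The graph of spin $\frac12$ is $A_{h-1}$, which allows only $n=2\cos(\pi/h)$.

The components of the graph of spin $1$ are paths with tadpoles. Their eigenvalues have the form $1+2\cos(2\pi m'/h')$, where $h'$ divides $h$ and $m'$ is coprime to $h'$. The corollary excludes all those with $m'\not\equiv\pm1\pmod{h'}$.

For $k\ge5$ the graph of spin $\frac32$ is connected and contains the cycle $1,2,3,4$, so it is sign-free for every $n\ge0$. At $k=5$ the graphs of spins $1$ and $\frac32$ share the eigenvalue $n\approx0.555$. Their loop weights in the plane are identical, but only the second model is sign-free.

\section{Discussion}

We have found an exact criterion for removing the signs from the fusion-graph loop models of all Galois conjugate eigenvalues. We have also found all sign-free loop weights of every graph with a cycle and of every graph with $d<2$. The case left undecided is a tree with $d\ge2$ for which $n$ is the largest eigenvalue of a proper subgraph.

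The cylinder amplitudes alone give no obstruction, since the link states with $j=0$ reproduce them for any graph. With two strands these states form $g$ pairs under the half turn, whereas the torus amplitudes of a tree leave room for only $g-1$. This deficit of one pair forces the Jones values $2\cos(\pi/h')$ for $n<2$, without any inner product. The proof of Lemma \ref{spiral} needs \eqref{data} only in the limit $m\to\infty$, because eigenvalues of $Q$ of modulus less than one do not contribute to $P$. Corrections that die out on long cylinders therefore do not remove the obstruction.

Three further questions remain. The matrices in (a) are nonlocal along a row, and for $n<d$ we do not know whether a local model that is not of domain-wall type can replace them. The proof of (b) uses the boundary states, and we do not know whether the torus amplitudes alone exclude the non-unitary ADE models. Finally, the theorem concerns the lattice amplitudes \eqref{amplitudes}. It does not rule out a nonnegative model that agrees with them only in the scaling limit.

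\section{Appendix}

Let $d=2\cos(\pi/h)$ and $n=2\cos(\pi/h')$ with $2\le h'<h$. We show that no matrices, of any sign, satisfy the first equation in \eqref{signfree} for all $L$.

We use two standard facts about the Jones--Wenzl idempotent $p_k$ on $k$ strands. First, its coefficients are rational functions of $n$ with no pole at $2\cos(\pi/h')$ when $h'$ divides $k+1$ \cite{GW}. Second, its closure in an annulus is $C_k(z)$, where $z$ stands for one non-contractible loop and $C_k$ is the polynomial defined by $C_k(2\cos y)=\sin((k+1)y)/\sin y$ \cite{Lickorish}.

Since $0<h'/h<1$, there is an integer $j$ with $1<jh'/h<2$. Put $k=jh'-1$. Then $p_k$ is defined and
\begin{equation}
C_k(d)=\frac{\sin(\pi jh'/h)}{\sin(\pi/h)}<0 .
\end{equation}
Add $s$ parallel straight strands to each diagram in $p_k$. On a large enough cylinder, draw all these diagrams as stacks of rows with one common pattern at both ends. Let $E$ be the corresponding linear combination of products of the matrices $T(r)$.

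The torus amplitude depends only on the isotopy class of a diagram and gives the factor $n$ to each contractible loop. It is therefore a linear functional on the Temperley--Lieb algebra. Since $p_k^m=p_k$,
\begin{equation}
\Tr E^m=\Tr\big(C_k(N)N^s\big)=:w\qquad\text{for all }m\ge1 .
\end{equation}
Hence $\det(I-yE)=(1-y)^w$, and $w$ must be a nonnegative integer. On the other hand, take $s$ large with $k+s$ even. Then $w$ is dominated by the eigenvalue $d$, together with $-d$ if it occurs, and each contributes $C_k(d)d^s<0$. This is a contradiction.

\end{document}
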